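\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KO}{\widetilde{KO}}

\begin{document}
\title[The span of projective Stiefel manifolds]{The span of projective Stiefel manifolds\\ and the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the span of the projective Stiefel manifold $X_{n,2}$ for every odd $n$. For $n\geq 9$ it is $\rho(2n^2-2)-1$ if $n\equiv\pm1 \pmod{16}$ and $\rho(n^2-1)-1$ otherwise, where $\rho$ is the Hurwitz--Radon function. This corrects a lower bound stated by Byun, Korba\v s and Zvengrowski. For $r\geq3$ we prove that the span of $X_{n,r}$ equals its stable span, except possibly for a sparse explicit family of non-orientable manifolds. Both results come from a bordism problem for manifolds with two line bundles, which we study using Adams operations, Steenrod operations and the Adams conjecture.
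\end{abstract}
\maketitle

\section{Introduction, notation, and statement of results}

The span of a closed connected smooth manifold $M$ is the largest number of everywhere independent sections of its tangent bundle $\tau_M$. The stable span $\spn^0(M)$ is one less than the corresponding number for $\tau_M\oplus\R$. Thus $\spn(M)\leq\spn^0(M)$.

For $2\leq r<n$ let $X_{n,r}=V_{n,r}/\pm1$ be the projective Stiefel manifold, and let $\xi$ be the line bundle of its double cover. Put
\[ m=nr,\qquad c=\tbinom{r+1}{2}-1,\qquad d=\dim X_{n,r}=m-c-1. \]
If $\beta$ is the orthogonal complement of the frame, then by \cite{lam}
\begin{equation}\label{tan}
r\xi\oplus\beta\cong\R^n,\qquad \tau\cong (r\xi\otimes\beta)\oplus\R^{\binom r2},\qquad \tau+1=m\xi-c\ \text{ in }KO(X_{n,r}).
\end{equation}
We write $\gamma$ for the Hopf bundle over any real projective space. As $\xi$ is induced from $\gamma$ over $P^{n-1}$,
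\[ \spn^0(X_{n,r})\ \geq\ k_{n,r}:=\spn(nr\gamma\to P^{n-1})-\tbinom{r+1}{2}\ \geq\ d-n+1. \]

Korba\v s and Zvengrowski \cite[p.~100]{kz96} proved that $\spn(X_{n,r})\geq k_{n,r}$, except possibly when $r=2$ and $n$ is odd. They also showed that span and stable span agree for about two thirds of all pairs $(n,r)$, including $r=2$ with $n$ even \cite[Theorem 3.2.11]{kz94}, and that $\spn(X_{n,2})\geq\spn(S^n)$ for $n\equiv7\pmod 8$ \cite{kz09}. See \cite{sankaran} for a survey. The main theorem of Byun, Korba\v s and Zvengrowski \cite[Theorem A]{bkz} asserts the bound $k_{n,2}$ also for those odd $n$ for which a certain Wu number $\chi(n)$ vanishes. That paper records as open the question whether span and stable span agree for every $X_{n,r}$.

Our first result gives the exact span in the case left aside in \cite{kz96}. Let $\nu_2$ be the $2$-adic valuation. If $\nu_2(s)=4a+b$ with $0\leq b\leq3$, let $\rho(s)=8a+2^b$.

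\begin{thmA}
For odd $n\geq9$,
\[
\spn(X_{n,2})=\begin{cases}
7& \text{if } n\equiv\pm3\pmod 8,\\
8& \text{if } n\equiv\pm7\pmod{16},\\
\rho(2n^2-2)-1& \text{if } n\equiv\pm1\pmod{16}.
\end{cases}
\]
For $n=3,5,7$, the span and the stable span of $X_{n,2}$ both equal $n$.
\end{thmA}

The first two values are equal to $\rho(n^2-1)-1$.

\begin{example}
The theorem gives the following values.
\[
\begin{array}{c|ccccccccccc}
n&9&11&13&15&17&19&23&31&63&127&255\\ \hline
\spn(X_{n,2})&8&7&7&11&11&7&8&15&16&17&19
\end{array}
\]
\end{example}

Since $k_{n,2}\geq n-2$ and $k_{9,2}\geq13$, the bound $\spn(X_{n,r})\geq k_{n,r}$ fails exactly when $r=2$ and $n\geq9$ is odd. This contradicts Theorems A(c) and B of \cite{bkz}, because $\chi(n)=0$ for $n=9,13,15,17,19$. For instance, the span of $X_{13,2}$ is given there as $13$. Our upper bound $7$ in that case uses only Lemma \ref{parity}(a),(b), Lemma \ref{odd} and the Wu relations in Proposition \ref{eight}. We have not located the faulty step in the Browder--Dupont computation of \cite{bkz}, and we use nothing that depends on it.

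For $r\geq3$ we replace the lower bound $k_{n,r}$ by the best possible one.

\begin{thmB}
Let $r\geq3$, and let $H$ be the largest power of $2$ dividing $\binom{r+1}{2}-2$. Then
\[ \spn(X_{n,r})=\spn^0(X_{n,r}), \]
except possibly when $n$ is odd, $r\equiv3\pmod4$, and $0\leq d+1-2^j<H$ for some $j$. In particular, equality holds whenever $X_{n,r}$ is orientable.
\end{thmB}

\begin{example}
For $r=3$ the excluded values are $n=5,7,13,23,45,87,\dots$. For $r\equiv7\pmod 8$ only the dimensions $d=2^j-1$ are excluded. For any fixed $r$, only $O(\log n_0)$ values $n\leq n_0$ are excluded.
\end{example}

We do not know whether equality holds for the excluded pairs.

In \S2 we reduce both theorems to a bordism problem. The method is Koschorke's comparison of stable and unstable vector fields through singularities \cite{ko81,ko82,ko97}. In \S3 we find obstructions, the first of which is modelled on Adams' argument \cite{adams} for spheres. In \S4 we show that they are sharp. The behaviour of the image of $J$ in a single stunted projective space is the subject of Mahowald's work \cite{mahowald}; we prove the relations that we need and combine them across three such spaces. The theorems are deduced in \S5.

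Cohomology has coefficients in $\Z/2$ unless others are shown, and $t=w_1(\gamma)$. Let $\phi(k)$ count the integers $0<i\leq k$ congruent to $0,1,2,4$ modulo $8$, so that $\phi(k)\leq\nu_2(s)$ if and only if $k<\rho(s)$. We use the following parts of \cite[Theorem 7.4]{adams}. The group $\KO(P^k)$ is cyclic of order $2^{\phi(k)}$, generated by $\gamma-1$, and $\psi^3$ acts on it as the identity. The map $\KO(P^k/P^{i-1})\to\KO(P^k)$ is injective if $4\nmid i$. Finally, $\theta_p$ is a generator of $\KO(S^p)$, and $j_p$ is its image under $J$ in the stable stem $\pi_{p-1}$.

\section{The parity of a stable field and a reduction to bordism}

Let $M$ be closed and connected, of odd dimension $d$, and put $E=\tau_M\oplus\R$. A \emph{stable $k$-field} is a sequence of $k+1$ orthonormal sections of $E$. Its \emph{degree} is the obstruction to deforming the last section into $(0,1)$ through nowhere zero sections. This lies in $H^d(M;\Z^{w_1})\cong\Z$. Modulo $2$ it is the number of zeros of a generic homotopy between the two sections. We call the field \emph{even} or \emph{odd} according to its degree. Omitting the first section does not change the degree.

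\begin{lemma}\label{parity}
{\rm(a)} $\spn(M)\geq k$ if and only if there is an even stable $k$-field.

{\rm(b)} If there are stable $k$-fields of both parities, then there are a closed $k$-manifold $N$, a map $f:N\to M$ and a line bundle $\lambda$ over $N$ such that
\[ \tau_N=k\lambda+(1-\lambda)f^*\tau_M\ \text{ in }KO(N),\qquad w_1(\lambda)^k[N]\neq0. \]

{\rm(c)} If such an $N$ exists, $2k+3\leq d$, and $M$ has a stable $k$-field, then it has stable $k$-fields of both parities.
\end{lemma}

\begin{proof}
(a) By homotopy lifting, $\spn(M)\geq k$ if and only if there is a stable $k$-field of degree $0$. Since $d$ is odd, some element of $\pi_d(SO(d+1))$ projects to a map $S^d\to S^d$ of degree $2$. Applying its multiples over a disc changes the degree by any even number.

(b) A stable $k$-field gives a nowhere zero section of $E\otimes\gamma$ over $M\times P^k$. Let $N\subset M\times P^k\times(0,1)$ be the zero set of a generic homotopy between the sections given by two fields, and let $\lambda=\gamma|_N$. The normal bundle of $N$ is $E\otimes\lambda$, which gives the formula for $\tau_N$. The number $w_1(\lambda)^k[N]$ counts the zeros over a generic point of $P^k$. It is therefore the difference of the two parities.

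(c) This is a case of the classification in \cite[\S4]{ko81}; we recall the argument. Embed $N$ in $M\times P^k\times(0,1)$ using $f$ and $\lambda$. Its normal bundle is isomorphic to $E\otimes\gamma$, since $d+1>k$. The map $S^d\to\Omega S^{d+1}$ is $(2d-1)$-connected. Hence the Pontryagin--Thom construction realizes $N$, up to bordism, as the zero set of a homotopy from the given field to another nowhere zero section of $E\otimes\gamma$. The inclusion of $V_{d+1,k+1}$ in the space of odd maps $S^k\to S^d$ is $(2d-2k-1)$-connected \cite{hh62}. So the new section is homotopic to one given by a stable $k$-field, and this field has the other parity.
\end{proof}

In view of \eqref{tan}, for $M=X_{n,r}$ the manifolds in (b) are of the following kind.

\begin{defn}
An \emph{$(m,c)$-manifold} is a closed manifold $N$, of dimension $k$ say, with line bundles $\xi,\lambda$ such that
\[ \tau_N+1=(k+1)\lambda+(m\xi-c)(1-\lambda)\ \text{ in }KO(N),\qquad w_1(\lambda)^k[N]\neq0. \]
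We write $x=w_1(\xi)$, $y=w_1(\lambda)$ and $z_i=x^iy^{k-i}[N]$, so that $z_0=1$. For an odd integer $n\neq\pm1$, let $\kappa(n)$ be the supremum of the dimensions of $(2n,2)$-manifolds.
\end{defn}

We may take $N$ connected. A hypersurface dual to $\lambda$ is again an $(m,c)$-manifold. Replacing $\xi$ by $\xi\lambda$ changes $m$ to $-m$, so $\kappa(-n)=\kappa(n)$.

\begin{lemma}\label{odd}
For odd $n$, the manifold $X_{n,2}$ has an odd stable $(n-2)$-field. The manifold $X_{9,2}$ has an odd stable $13$-field.
\end{lemma}

\begin{proof}
The manifold $X_{n,2}$ is the unit tangent bundle of $P=P^{n-1}$. Thus $E$ is the pull-back of $\tau_P\oplus\tau_P$, and the summand $\R$ is spanned by the outward normal $v\mapsto(0,v)$. For dimensional reasons $\tau_P\oplus\tau_P$ has $n-1$ orthonormal sections over $P$. For $n=9$ it has $14$, because $16\gamma$ is trivial over $P^8$.

Pull these sections back. Let $(a,b)$ be the last one, with $a$ transverse to zero. The linear homotopy from $(a,b)$ to $(0,v)$ has one transverse zero over each zero of $a$, at $v=-b/|b|$, and no others. The number of zeros is odd, since $P$ has Euler characteristic $1$.
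\end{proof}

To compute $\kappa(n)$ we change the sign of $n$ if necessary, so that $n\equiv1\pmod4$. Put
\[ v=\nu_2(2n-2)=\nu_2(n^2-1)\geq3. \]
Fix $k$. Let $\xi,\lambda$ be the Hopf bundles of the two factors of $P^\infty\times P^\infty$, and let $T$ be the Thom spectrum of
\[ W=(k+3)(1-\lambda)+2n(\xi\lambda-\xi). \]
Write $U$ for its Thom class and $\iota$ for its bottom cell. By the Pontryagin--Thom construction, $\kappa(n)\geq k$ if and only if $y^kU$ is nonzero on some element of $\pi_k(T)$.

Let $Z_b^h$ be the Thom spectrum of $b(\gamma-1)$ over $P^h$; it has cells in dimensions $0,\dots,h$. There are three maps $P^\infty\to P^\infty\times P^\infty$, which we call the \emph{axes}, inducing maps $Z^h_{b_i}\to T$:
\begin{equation}\label{axes}
\begin{array}{c|ccc}
i&0&1&2\\ \hline
(\xi,\lambda)&(\gamma,1)&(1,\gamma)&(\gamma,\gamma)\\
b_i+k+1&k+1&2n-2&-2n-2
\end{array}
\end{equation}
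If $\phi(k)\leq v$, then $P^k$ on axis $1$ is a $(2n,2)$-manifold. Hence
\begin{equation}\label{easy}
\kappa(n)\geq\rho(2^v)-1.
\end{equation}
Just beyond this range we have the following classical description of the top cell.

\begin{lemma}\label{top}
Let $s=b+k+1$, and suppose that $\phi(k)=\nu_2(s)+1$. Put $p=\rho(s)$ and $l=k-p$. Then there are a class $u\in\pi_l(Z_b^l)$ and an extension $S^l\cup_{j_p}e^k\to Z_b^k$ of $u$, both of odd degree on the top cell.
\end{lemma}

\begin{proof}
Either $l=0$, or $l=1$ and $p$ is even, or $l\leq3$ and $4\mid p$. So the normal bundle $p\gamma$ of $P^l\subset P^k$ is trivial, and there is a collapse map $q:P^k\to S^p$. Both $q^*\theta_p$ and $s(\gamma-1)$ are the element of order $2$ in $\KO(P^k)\cong\KO(P^p)$. The stable normal bundle of $P^k$ is therefore $b(\gamma-1)+q^*\theta_p$.

Remove an open tubular neighbourhood of $P^l$. What remains has stable normal bundle $b(\gamma-1)$. Its boundary is the product of $P^l$ with a framed sphere $S^{p-1}$ representing $\pm j_p$. Take $u=[P^l]$ and apply the Pontryagin--Thom construction.
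\end{proof}

\section{Three obstructions}

If $4\mid s$, then $s(1-\gamma)$ is a spin bundle. By \cite[II, \S5]{jx}, the operation $\psi^3$ multiplies its Thom class in $2$-local $KO$-theory by
\begin{equation}\label{bott}
1+\tfrac12(3^{s/2}-1)(1-\gamma),\qquad\text{where }\ \nu_2(3^{s/2}-1)=\nu_2(s)+1.
\end{equation}

\begin{proposition}\label{ko}
Let $m,c$ be even with $4\mid m-c$. If there is an $(m,c)$-manifold of dimension $k$, then $2^{\phi(k)}$ divides $2(m-c)$ or $2(m+c)$.
\end{proposition}

\begin{proof}
Let $f:N\to P^k$ classify $\lambda$. It has odd degree, and its virtual normal bundle $(m\xi-c)(\lambda-1)$ is spin. The direct images $f_!1$ and $f_!\xi$ in $KO(P^k)$ thus have odd rank. They multiply $1-\gamma$ by odd integers, say $A$ and $B$.

Let $f'$ be the composite of $f$ with the double cover that trivializes $\xi$. Then $f'_!1=f_!1+f_!\xi$, and the normal bundle of $f'$ is induced from $(c-m)(1-\gamma)$. So $\psi^3$ multiplies $f'_!1$ by \eqref{bott} with $s=c-m$. But $\psi^3$ is the identity on $KO(P^k)$. Hence $2^{\phi(k)}$ divides $(m-c)(A+B)$.

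For the double cover that trivializes $\xi\lambda$, the direct image of $1$ is $f_!1+\gamma f_!\xi$, and the normal bundle is induced from $(m+c)(1-\gamma)$. In the same way $2^{\phi(k)}$ divides $(m+c)(A-B)$. One of $A\pm B$ is congruent to $2$ modulo $4$.
\end{proof}

In particular,
\begin{equation}\label{upper}
\kappa(n)\leq\rho(2^{v+1})-1.
\end{equation}
For $v=3$ and $v=4$ there are further obstructions. We shall use the fact that the class $[N]\in H_k(T)$ annihilates the image of $Sq^e$ for all $e>0$.

\begin{proposition}\label{eight}
Let $n\equiv1\pmod4$. If $N$ is a $(2n,2)$-manifold of dimension $8$, then $z_1=\dots=z_8=0$ and $v\geq4$.
\end{proposition}

\begin{proof}
Here
\[ w(W)=(1+y)^{-11}(1+x+y)^{2n}(1+x)^{-2n}=1+y+y^2+y^3+(y^4+x^2y^2)+\cdots. \]
Evaluating $Sq^1(x^iy^{7-i}U)$ gives $z_{i+1}=z_i$ for $i=1,3,5,7$. Evaluating $Sq^2(x^iy^{6-i}U)$ gives $z_{i+2}=z_i$ for $i=2,3,6$. Finally $Sq^4(y^4U)=x^2y^6U$, so $z_2=0$. This proves the first assertion.

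Now $Sq^8U$ evaluates to $\binom{2n-11}{8}$. If $v=3$, then $2n-11\equiv-1\pmod{16}$ and this number is odd, which is impossible.
\end{proof}

\begin{proposition}\label{nine}
If $v=4$, there is no $(2n,2)$-manifold of dimension $9$.
\end{proposition}

\begin{proof}
Suppose that $N$ is one. For $k=9$ we have, in degrees below $16$,
\[ w(W)=(1+y^4)(1+y^2+x^2y^2+x^4y^2+x^6y^2+\cdots). \]
Proposition \ref{eight}, applied to a hypersurface dual to $\lambda$, gives $z_1=\dots=z_8=0$. Also $z_9=0$, since $Sq^2(x^7U)=(x^9+x^7y^2)U$. So $[N]$ is the homology class of $P^9$ on axis $1$.

By Lemma \ref{top}, this class is the image of the top cell under a map $S^0\cup_{\eta\sigma}e^9\to T$, as $j_9=\eta\sigma$. In the Adams spectral sequence of $T$ it follows that $d_2[N]=h_1h_3\iota$. Since $[N]$ is spherical, we obtain a contradiction by showing that $h_1h_3\iota\neq0$ in $\Ext_{\mathcal A}(H^*T,\Z/2)$.

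Take a minimal resolution of $\Z/2$ by right modules over the Steenrod algebra $\mathcal A$, with generators $[2^i]\mapsto Sq^{2^i}$ in homological degree one. By the Adem relations there are elements $R_i$ in homological degree two with
\begin{align*}
\partial R_2&=[1]Sq^1, &\partial R_4&=[1]Sq^2Sq^1+[2]Sq^2,\\
\partial R_5&=[1]Sq^4+[2]Sq^3+[4]Sq^1, &\partial R_9&=[1]Sq^8+[2]Sq^7+[8]Sq^1,
\end{align*}
\[ \partial R_{10}=[1]Sq^8Sq^1+[2]Sq^8+[4]Sq^6+[8]Sq^2. \]
The class $h_1h_3$ takes the value $1$ on $R_{10}$. Put $f=x^4y+y^5$ and $g=x^5y+x^3y^3+x^2y^4$. The Cartan formula gives
\begin{align*}
Sq^2U&=Sq^1(yU)=y^2U, & Sq^6U&=Sq^1(fU)=(x^4y^2+y^6)U,\\
Sq^8U&=Sq^2(gU)=(x^6y^2+x^2y^6)U, & Sq^7(yU)&=Sq^3(fU)=(x^4y^4+y^8)U.
\end{align*}
Hence the boundary of
\[ R_{10}\otimes U+R_9\otimes yU+R_5\otimes fU+R_4\otimes gU \]
has the form $[1]\otimes e$, and $Sq^1e=0$ because $\partial^2=0$. The $Sq^1$-homology of $H^*T$ vanishes in positive degrees, so $e=Sq^1e'$ for some $e'$. Adding $R_2\otimes e'$ produces a cycle on which $h_1h_3\iota$ takes the value $1$.
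\end{proof}

\section{The image of $J$ on the three axes}

In this section $v\geq5$, and
\[ k=\rho(2^{v+1})-1,\qquad p=\rho(2^v),\qquad l=k-p. \]
Thus $l=0$ if $k\equiv0,1\pmod 8$, $l=1$ if $k\equiv3\pmod8$, and $l=3$ if $k\equiv7\pmod8$. Either $k=11$, or $k=15$, or $k\geq16$. Our aim is the following result.

\begin{proposition}\label{exist}
There is a $(2n,2)$-manifold of dimension $k$.
\end{proposition}

Let $T'\subset T$ be the part lying over $P^\infty\times P^{k-1}$. It contains axis $0$ and the $(k-1)$-skeleta of the other two axes. Lemma \ref{top} on axis $1$ gives a class $u_1$, together with an element of $\pi_k(T,T')$ that is detected by $y^kU$ and has boundary $j_pu_1$. As we may pass to an odd multiple, it suffices to prove that, after localization at $2$,
\begin{equation}\label{goal}
j_pu_1=0\quad\text{in }\pi_{k-1}(T').
\end{equation}
For the rest of the section, homotopy groups are stable and all groups are localized at $2$.

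Call a finite spectrum $Z$ \emph{small} if the suspended dual $\Sigma^{k-1}DZ$ is the suspension spectrum of a connected finite complex of dimension less than $k$. By the Freudenthal theorem, this holds if $Z$ has cells in dimensions $0,\dots,h$ and $k\geq2h+1$. By Alexander duality, it also holds for $Z=P^h_+$ if $h\leq k-2$ and $P^h$ embeds in $\R^k$.

\begin{lemma}\label{adamsconj}
Let $Z$ be small and $u\in\pi_l(Z)$. If $\theta_pu\in(\psi^3-1)KO_k(Z)$, then $j_pu=0$.
\end{lemma}

\begin{proof}
Let the complex $Y$ realize $\Sigma^{k-1}DZ$. Since $k-1\leq2p-3$, the dual of $u$, or of an odd multiple of it, is a map of spaces $q:Y\to S^{p-1}$. The hypothesis says that $(\Sigma q)^*\theta_p\in(\psi^3-1)\KO(\Sigma Y)$. By the Adams conjecture, proved in \cite{quillen}, an odd multiple of this bundle is stably fibre homotopy trivial. Under the natural bijections $[\Sigma Y,BSG]\cong[Y,SG]\cong\{Y,S^0\}$, its class is the same multiple of $j_p\circ q$. This is dual to an odd multiple of $j_pu$.
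\end{proof}

\begin{lemma}\label{kill}
Let $k\geq16$. Then $j_p\pi_l(Z^h_{b_2})=0$ for some $h$ with $l\leq h<k$. If $l>0$, the same holds for $b_0$.
\end{lemma}

\begin{proof}
Let $b$ be $b_2$ or $b_0$, and put $s=b+k+1$; in the cases considered $4\mid s$. By Atiyah duality, $\Sigma^kDZ_b^h$ is the Thom spectrum of $s(1-\gamma)$ over the pair $(P^k,P^{k-h-1})$. If $4\nmid k-h$, the Thom isomorphism identifies $KO_k(Z_b^h)$ with the subgroup of $\KO(P^k)$ of order $2^{\phi(k)-\phi(k-h-1)}$. By \eqref{bott}, $\psi^3$ acts on $KO_k(Z_b^h)$ as multiplication by $3^{s/2}$.

For $u\in\pi_l(Z_b^h)$, the class $\theta_pu$ vanishes over $P^{p-1}$, so it has order at most $2$. Lemma \ref{adamsconj} therefore applies if $Z_b^h$ is small and
\[ 4\nmid k-h,\qquad \phi(k)-\phi(k-h-1)\geq\nu_2(s)+2. \]

If $\nu_2(s)=2$, take $h=7$ when $l=0$ and $h=8$ when $l>0$. This covers $b_2$, and also $b_0$ when $l=1$. For $b_0$ and $l=3$, put $e=\nu_2(k+1)\geq3$. Take $h=12$ if $e=3$, $h=14$ if $e=4,5$, and $h=8\lceil(e+2)/4\rceil$ if $e\geq6$.

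The displayed conditions hold in each case. So does $k\geq2h+1$, except for $k=23$, $h=12$. There $Z_{b_0}^h=P^{12}_+$ is small because $P^{12}$ embeds in $\R^{23}$, as does every closed $12$-manifold \cite{hh63}.
\end{proof}

For $l>0$, say that a class in $\pi_l(T')$ \emph{lies on axis $i$} if its mod $2$ Hurewicz image is the class of $P^l$ on that axis. Such classes exist in $\pi_l(Z_{b_i}^l)$, since $4\mid b_i$ and $P^l$ is parallelizable.

\begin{lemma}\label{sum}
Let $l>0$, let $u_0,u_2$ lie on axes $0,2$, and put $u=u_0+u_1+u_2$. Then $j_pu=0$. If $l=1$, then $u$ is a multiple of $\eta\iota$.
\end{lemma}

\begin{proof}
Here $W$ is spin. If $l=1$, the class $u$ vanishes in $H_1(T';\Z)=(\Z/2)^2$, so it is a multiple of $\eta\iota$. Moreover $\eta j_p=0$, because $\KO(S^{p+1})=0$.

Let $l=3$. The $6$-skeleton $Z$ of $T'$ is small, since $k\geq15$. By Lemma \ref{adamsconj} and Bott periodicity, it suffices to show that $\theta_4u=0$ in $KO_7(Z)$. In the Atiyah--Hirzebruch spectral sequence, this class is represented by the Hurewicz image of $u$ in $H_3(Z;KO_4)=(\Z/2)^3$. The lower filtrations vanish. Every element of $H_6(Z;KO_2)$ is a $d_2$-cycle, and
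\[ d_3:H_6(Z;KO_2)\to H_3(Z;KO_4)\subset H_3(Z;\Z/2) \]
is dual to $Sq^2Sq^1$. The kernel of $Sq^2Sq^1$ on $H^3(Z)$ is spanned by $x^3U$, $y^3U$ and $(x^2y+xy^2)U$. These classes vanish on $u$ by \eqref{axes}. So the Hurewicz image of $u$ is hit by $d_3$.
\end{proof}

For $k=11$ and $k=15$ we use the low stems. The following facts are in \cite{toda} and \cite[IV]{jx}:
\begin{gather*}
\pi_3=\Z/8\{\nu\},\quad\pi_4=\pi_5=0,\quad\pi_6=\Z/2\{\nu^2\},\quad\pi_7=\Z/16\{\sigma\},\\
\pi_9=\Z/2\{\nu^3,\eta\epsilon,\mu\},\quad \eta^2\sigma=\nu^3+\eta\epsilon,\quad \eta\nu=\nu\sigma=\eta^2\epsilon=2\sigma^2=0,\quad \epsilon\in\langle\eta,2\nu,\nu\rangle .
\end{gather*}
Up to units, $j_4=\nu$, $j_{10}=\eta^2\sigma$ and $j_{12}=\zeta=\langle\nu,8,2\sigma\rangle$. Stably $P^3\simeq P^2\vee S^3$. Write $\iota_1$ for the bottom cell and $g$ for the inclusion of $S^3$. Then $\pi_3(P^2)=\Z/4\{\tilde\eta\}$ with $2\tilde\eta=\eta^2\iota_1$, and $\pi_7(P^3)=\Z/2\{\nu^2\iota_1\}$.

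\begin{lemma}\label{eleven}
Equation \eqref{goal} holds for $k=11$.
\end{lemma}

\begin{proof}
We first show that one of $\eta\epsilon$ and $\eta^2\sigma$ annihilates $\iota_1$ in $P^8$.

The top cell of $P^4$ is attached by $a=\tilde\eta+2g$. So $(\eta\iota_1,g)$ extends to a map
\[ f:Y=(S^2\vee S^3)\cup_{(\eta,4)}e^4\to P^4 \]
of degree $2$ on the top cell. Let $\tilde w\in\pi_7(Y)$ be the class that is $2\nu$ on the top cell, and put $w=f\tilde w$. Since $\epsilon\in\langle\eta,2\nu,\nu\rangle$, we have $\nu w=\eta\epsilon\iota_1+e\sigma g$ for some integer $e$.

The class $\tilde w$ has Adams filtration $2$. The map $f^*$ factors through the summand $H^*S^3$ of the $\mathcal A$-module $H^*Y$, and $\Ext$ of this summand vanishes in stem $7$. So $w$ has filtration at least $3$, and $e\sigma g$ has filtration at least $4$.

Filtering $P^4$ by cells shows that the elements of filtration at least $4$ in $\pi_{10}(P^4)$ are generated by $\eta\epsilon\iota_1$ and $\mu\iota_1$. Indeed, the only other candidate, $h_0^3h_3$ on the $3$-cell, is killed by the $4$-cell. The map $\pi_9\to\pi_{10}(P^4)$ is injective, since $2\pi_9=0$ and no nonzero multiple of $\sigma a$ lies in $\pi_{10}(P^2)$. Thus $4\sigma g=\eta^2\sigma\iota_1$ has filtration less than $4$. It follows that $8\mid e$, and $\nu w=\eta\epsilon\iota_1$.

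Now $P^7\simeq P^6\vee S^7$, and the $8$-cell is attached by a class $(z,2)$. Since $Sq^4t^4=t^8$, the image of $z$ in $P^6/P^3\simeq S^4\vee\Sigma^4P^2$ has an odd multiple of $\nu$ as its first component. Hence $4z\equiv w$ modulo $\pi_7(P^3)$. In $P^8$ we have $4\nu z=4\nu(z,2)=0$. Therefore $\eta\epsilon\iota_1$ is a multiple of $\nu^3\iota_1$ in $P^8$, which proves the claim.

For $k=11$, both $b_0$ and $b_2$ are divisible by $16$, so $Z_{b_0}^8\simeq Z_{b_2}^8\simeq P^8_+$. One element of $\{\eta\epsilon,\eta^2\sigma\}$ thus annihilates classes on both axes $0$ and $2$. It also annihilates $\eta\iota$, and hence $u_1$ by Lemma \ref{sum}. It remains to show that $\nu^3u_1=0$.

We have $b_1\equiv4\pmod8$. So $Z_{b_1}^5/S^0$ is $P^4$ with a $5$-cell attached, and $Sq^4$ is nonzero on its bottom class. The group $\pi_4(P^4)$ is generated by $\nu\iota_1$ and multiples of $\eta$, and $Sq^4$ does not detect the latter. The attaching map is therefore $\nu\iota_1$ plus a multiple of $\eta$. Multiplying by $\nu$ gives $\nu^2\iota_1=0$ in $Z_{b_1}^5/S^0$. Thus $\nu^2u_1$ is a multiple of $\sigma\iota$, and $\nu^3u_1=0$.
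\end{proof}

\begin{lemma}\label{fifteen}
For $k=15$ there are classes $u_0,u_2$ on axes $0,2$ with $\zeta u_0=\zeta u_2=0$.
\end{lemma}

\begin{proof}
\emph{Axis $0$.} For dimensional reasons $P^{15}/P^8\simeq\Sigma^2Y$ for some complex $Y$, and the collapse map $q:\Sigma^2Y\to S^{12}$ is a double suspension. The stable normal bundle $16(1-\gamma)$ of $P^{15}$ is induced from a generator $\theta$ of $\KO(\Sigma^2Y)=\Z/8$, and $4\theta=q^*\theta_{12}$.

Let $F\subset P^{15}$ be a transverse preimage of the equator $\Sigma Y$. The two sides of $F$ are framed, and the two framings of $F$ differ by the composite of $F\to\Sigma Y$ with the clutching map $\Sigma Y\to SO$ of $\theta$. With either framing, $F$ represents zero in $\pi_{14}(P^{15}_+)$. Taking the difference gives $[F]\cap J(\theta)=0$ there, where $J(\theta)\in\{\Sigma Y,S^0\}$. As $J$ is additive on suspensions,
\[ 0=[F]\cap J(4\theta)=\pm j_{12}[L], \]
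where $L$ is the framed preimage of a point under $P^{15}\to S^{12}$. Since $L$ is dual to $t^{12}$, we may take $u_0=[L]$.

\emph{Axis $2$.} Write $Z^h=Z^h_{b_2}$, where $b_2\equiv4\pmod8$. Lemma \ref{top}, applied in dimension $7$, gives $u_2\in\pi_3(Z^3)$ and an extension $S^3\cup_\nu e^7\to Z^7$. Let $z\in\pi_7(Z^7)$ be the image of a class of degree $8$ on $e^7$. Since $\zeta=\langle\nu,8,2\sigma\rangle$, we have $\zeta u_2=\pm2\sigma z$.

The attaching map of the $8$-cell has degree $2$ on the $7$-cell. Choose a unit multiple $a$ of it such that $z'=z-4a$ has degree $0$. In $Z^7/Z^4\simeq\Sigma^4P^2\vee S^7$, the class $z'$ is four times a torsion element, hence zero. So $z'$ lifts to $\pi_7(Z^4)$. The component of the lift on the $4$-cell is annihilated by $2$, because that cell is attached to the $3$-cell with degree $2$.

Thus $2z'$ comes from $Z^3\simeq P^3_+$, say $2z'=e\sigma\iota+e'\nu^2\iota_1$. The functional operation $Sq^8$ on the bottom class is a homomorphism $\pi_7(Z^4)\to\Z/2$, and applying it shows that $e$ is even. In $Z^8$ we now have $\zeta u_2=\pm2\sigma z'=\pm e\sigma^2\iota=0$.
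\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
If $l=0$, then $k\geq16$ and $u_1$ is a multiple of $\iota$. The bottom cell also belongs to axis $2$, so Lemma \ref{kill} gives \eqref{goal}. If $l>0$ and $k\geq15$, then Lemma \ref{kill} or Lemma \ref{fifteen} provides classes on axes $0$ and $2$ annihilated by $j_p$, and Lemma \ref{sum} gives \eqref{goal}. The case $k=11$ is Lemma \ref{eleven}.
\end{proof}

\section{The calculation of the span}

\begin{proof}[Proof of Theorem A]
By \eqref{easy}, \eqref{upper} and Propositions \ref{eight}, \ref{nine} and \ref{exist}, the number $\kappa(n)$ is $7$ if $v=3$, is $8$ if $v=4$, and is $\rho(2^{v+1})-1$ if $v\geq5$. These are the three values in the theorem.

Let $n\geq11$ and $k=\kappa(n)$. Then $k\leq n-3$. This is immediate for $v\leq5$, and for $v\geq6$ it follows from $k\leq2v+3$ and $n\geq2^{v-1}-1$. By Lemma \ref{odd} there is an odd stable $(k+1)$-field. An even one would give a $(2n,2)$-manifold of dimension $k+1$. So $\spn(X_{n,2})\leq k$ by Lemma \ref{parity}.

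Conversely, let $N$ be a $(2n,2)$-manifold of dimension $k$. Since $V_{n,2}$ is $(n-3)$-connected, the bundle $\xi$ over $N$ is induced by a map $N\to X_{n,2}$. As $2k+3\leq d$, Lemma \ref{parity}(c) gives an even stable $k$-field. Hence $\spn(X_{n,2})=k$.

For $n=9$ the upper bound follows in the same way from the odd stable $13$-field. Whenever $S^d$ has $k$ independent vector fields, the resulting element of $\pi_d(V_{d+1,k+1})$ can be used over a disc to change the degree of a stable $k$-field by $1$. Since $\spn(S^{15})=8$, we get $\spn(X_{9,2})=8$.

For $n=5$ the same remark, with $\spn(S^7)=7$, shows that span and stable span agree. Their value is $5$, since $\tau$ is stably $2\xi$ and $x^2\neq0$. The orientable $3$-manifold $X_{3,2}$ is parallelizable.

For $n=7$ the stable span is at most $7$, because $w_4(\tau)=x^4\neq0$. The lower bound $7$ is in \cite{kz09}, and can be seen as follows. The octonionic cross product $v_1\times v_2$ splits $\beta$ as $\R\oplus\beta'$, and the cross product with $v_1$ gives $\beta'\otimes\xi\cong\beta'$. So $\tau\cong2\xi\oplus2\beta'\oplus\R\cong\beta'\oplus\R^7$ by \eqref{tan}.
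\end{proof}

\begin{proof}[Proof of Theorem B]
Put $k=d-n+1$. By \cite{kz96}, $\spn(X_{n,r})\geq k_{n,r}\geq k$; in particular the Euler characteristic vanishes. Span and stable span agree for even-dimensional manifolds of Euler characteristic zero \cite[\S20]{ko81}. So let $d$ be odd. Then $m\equiv c\pmod2$, and $m$ is odd only if $n$ is odd and $r\equiv3\pmod4$.

For $n\leq7$ the odd-dimensional cases are $X_{5,3}$ and $X_{7,3}$, which are excluded, and $X_{6,5}$ and $X_{7,6}$. The last two are quotients of $SO(n)$ by finite subgroups, so they are parallelizable. Hence assume $n\geq8$.

Suppose that the span is smaller than the stable span. A stable field of maximal length is then odd, so there are stable $k$-fields of both parities. Lemma \ref{parity}(b) gives an $(m,c)$-manifold $N$ of dimension $k$ with $x^n=0$. Let $I$ be the largest index with $z_I\neq0$, and put $s=d+1-I$. Then $I\leq n-1$, and since $d\geq3n-6$,
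\[ s\geq2n-4\geq3n/2,\qquad k-I=s-n\geq s/3. \]

For $f$ of degree $k-e$ in $\Z/2[x,y^{\pm1}]/(x^{I+1})$, let $R(f)$ be the value on $[N]$ of the degree $k$ part of
\[ Sq(f)\,w(N)^{-1}=Sq(f)\,(1+y)^{-k-1-c}(1+x)^{-m}(1+x+y)^m. \]
Wu's formula says that $R(f)=0$ if $f$ is a polynomial and $e>0$. Directly,
\begin{equation}\label{lead}
R(x^Iy^{k-I-e})=\binom{s-1-e}{e}.
\end{equation}
If $s$ were not a power of $2$, then $e=2^{\nu_2(s)}$ would satisfy $e\leq s/3\leq k-I$, and \eqref{lead} would be odd. So $s$ is a power of $2$. Then \eqref{lead} is even for $0<e<s$. Consequently $R(f)=0$ for \emph{every} $f$ of degree $k-e$ with $1\leq e\leq s-n+1$, since the only monomial in these degrees that is not a polynomial is $x^Iy^{-1}$.

We claim that $I<H$, where $H=2^{\nu_2(c-1)}$. Suppose that $I\geq H$. Then $2H\leq s-n+1$, as follows.
\begin{itemize}
\item If $m$ is even, then $H=1$.
\item If $m$ is odd and $r=3$, then $H=4$, $n\geq9$ is odd, and $s\geq\max(16,2n-4)$.
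\item If $m$ is odd and $r\geq7$, then $d\geq7n-28\geq4n-5$, so $s-n+1\geq2n-2\geq2H$.
\end{itemize}
In particular $4H\mid s$. For $0\leq h\leq I$, let $a_h$ be the value on $[N]$ of $x^{I-h}y^{k-I+h}(1+x/y)^{-m}$, so that $a_0=1$. Applying $R$ to $x^{I-h}y^{k-I+h-e}(1+x/y)^{-m}$ gives
\begin{equation}\label{rec}
\sum_{i=0}^{h}\binom{-s-c-h}{i}\binom{s-1+h-e}{e-i}a_{h-i}=0\qquad(1\leq e\leq2H).
\end{equation}

Take $e=2H$ and $1\leq h\leq H$. The coefficient of $a_h$ is $\binom{s-2H+h-1}{2H}$, which is odd. The coefficient of $a_0$ contains the factor $\binom{s-2H+h-1}{2H-h}\equiv\binom{h-1}{2H-h}=0$. By induction, $a_1=\dots=a_H=0$. Now take $e=h=H$. Then \eqref{rec} says that $\binom{-s-c-H}{H}$ is even. This is false, because $-s-c-H\equiv-1\pmod{2H}$. The claim follows.

Thus $d+1=2^j+I$ with $0\leq I<H$. If $m$ is odd, this is the excluded case.

If $m$ is even, then $H=1$ and $m-c=d+1=2^j$. We have $d\geq18$, and $d\neq31$ because $2d=r(2n-r-1)$. So $d\geq63$, which forces $n\geq12$. Since $k\geq2n-5$, Proposition \ref{ko} gives
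\[ 2^{n-3}\leq2^{\phi(k)}\leq2(m+c)<3n^2. \]
This is impossible for $n\geq12$.

Finally, $w_1(\tau)=mx$ by \eqref{tan}, so the excluded manifolds are non-orientable.
\end{proof}

\end{document}
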